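# Harmonic maps that omit a half-equator: a short proof by tilting the longitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost, Xin and Yang proved an energy-independent Hölder estimate for weakly harmonic maps into a sphere whose image avoids a neighbourhood of a half-equator. The domain is any Riemannian manifold with volume doubling and a Poincaré inequality. We give a short proof of this theorem from the definitions. The longitude of such a map solves a linear scalar equation, and so does its longitude about every slightly tilted axis. These tilted longitudes control the distance on the sphere, so the theorem reduces in one step to a scalar oscillation lemma. We prove that lemma as well, by a single induction that needs neither a Sobolev nor a Harnack inequality.

## 1. Introduction

### The theorem

Let $(M,g)$ be a Riemannian manifold, not necessarily complete, and let $d$ be a metric on $M$. Write $B_r(q)$ for the open $d$-balls and $|E|$ for Riemannian volume. As in [JXY, §4.1], assume that there are constants $N\ge1$, $P>0$ and $R_0\in(0,\infty]$ with the following properties.

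**(D)** The metric $d$ induces the topology of $M$ and is at most the Riemannian distance.

**(V)** $|B_{2r}(q)|\le N|B_r(q)|$ for all $q\in M$ and $0<r\le R_0$.

**(P)** For every relatively compact ball $B=B_r(q)$ and every $w\in W^{1,2}(B)$, with mean value $w_B$,
$$\int_B|w-w_B|^2\le Pr^2\int_B|\nabla w|^2 .$$

By density, it is equivalent to assume (P) for smooth $w$.

A map $u\in W^{1,2}_{\rm loc}(\Omega,\mathbb R^{n+1})$ with $|u|=1$ a.e. is *weakly harmonic* if $\int\nabla u\cdot\nabla\xi=0$ for every bounded, compactly supported $\xi\in W^{1,2}(\Omega,\mathbb R^{n+1})$ with $\langle \xi,u\rangle=0$ a.e.

The *essential range* of a map on a set $B$ consists of the points all of whose neighbourhoods have preimage of positive measure in $B$. We write $\operatorname{osc}_B$ for its Euclidean diameter.

Define the real-linear map $z:\mathbb R^{n+1}\to\mathbb C$ by $z(x)=-x_2+ix_1$. The closed half-equator is
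$$H=\{x\in S^n: x_1=0,\ x_2\ge0\}=\{x\in S^n: z(x)\in(-\infty,0]\}.$$

**Theorem (Jost–Xin–Yang).** *Assume (D), (V), (P). Let $K\subset S^n\setminus H$ be compact, and choose $c\in(0,1]$ with $|z|\ge c$ on $K$. There is $\sigma=\sigma(N,P,c)\in(0,1)$ with the following property. If $R\le R_0$, $B_R(p)\Subset M$, and $u:B_R(p)\to S^n$ is weakly harmonic with $u\in K$ a.e., then*
$$\operatorname{osc}_{B_r(p)}u\le\frac{128}{c}\Big(\frac rR\Big)^{\sigma}\qquad(0<r\le R).\tag{1}$$
*Moreover, $u$ has a continuous representative, and*
$$|u(q)-u(q')|\le\frac{256}{c}\Big(\frac{d(q,q')}{R}\Big)^{\sigma}\qquad\big(q,q'\in B_{R/2}(p)\big).\tag{2}$$

Spherical distance is at most $\pi/2$ times Euclidean distance, and $d$ is at most the Riemannian distance. The constant called $c$ in [JXY] is an admissible choice of our $c$. Hence (2) gives the main estimate of that paper, Theorem 5.3, with the same dependence of the constants. Its Theorems 5.1 and 5.2 follow from (1). No bound on the energy is assumed. The Liouville and Bernstein theorems are deduced in Section 5.

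### Previous proofs

For maps into a compact subset of an open hemisphere, regularity is due to Hildebrandt, Kaul and Widman [HKW], and the a priori estimate to Hildebrandt, Jost and Widman [HJW].

The proof in [JXY] first constructs a family of strictly convex functions on $K$. It then uses a weak Harnack inequality, estimates for mollified Green functions and a telescoping lemma to shrink the image into a hemisphere. A second shrinking iteration gives continuity, and a further iteration gives the Hölder estimate. The Sobolev, Harnack and Green function estimates are taken from the literature.

The simplest earlier proof that I know is due to Yang [Y]. He uses the fact that the longitude $\arg z(u)$ satisfies
$$\operatorname{div}\big(|z(u)|^2\,\nabla\arg z(u)\big)=0,$$
and notes that this equation can also be derived from Solomon's work [So]. A Harnack inequality for this equation shrinks the image into a hemisphere, under weaker hypotheses than those of [JXY]. But one longitude does not determine the map. For continuity and the Hölder estimate, Yang therefore returns to the arguments of [HJW] and [JXY]; see the end of the proof of [Y, Theorem 4.2].

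### What is new

The theorem is not new; the contribution is the proof.

The new step is to use Yang's equation for *all linear maps $L$ close to $z$*, and to observe that the functions $\arg L$ separate the points of $K$ with a linear bound (Lemma 2). The scalar estimate then passes directly to the map. There are no convex functions, Green functions, telescoping sums or image-shrinking iterations. The hemisphere theorem becomes a special case instead of an ingredient.

The scalar estimate (Lemma 3) is known. Some such estimate is unavoidable: applied to $u=(\sin f,-\cos f,0,\dots,0)$, the theorem gives a Hölder estimate for harmonic functions $f$ with $|f|\le1$ under (D), (V), (P). We include a complete short proof. It combines De Giorgi's level sets [DG], Moser's logarithm [Mo], and the covering idea by which Faber–Krahn and Sobolev inequalities are derived from doubling and Poincaré [Gr, SC]. The scales are chosen so that the usual nonlinear recursion becomes a geometric progression.

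Sections 2–4 contain the whole proof. They use nothing beyond the elementary calculus of Sobolev functions.

## 2. Tilted longitudes

Let $\mathcal L$ be the set of real-linear maps $L:\mathbb R^{n+1}\to\mathbb C$ with $\|L-z\|\le c/2$ in operator norm. For $L\in\mathcal L$ and $x\in K$ we have $|L(x)/z(x)-1|\le\frac12$. With $\operatorname{Arg}$ the principal argument, the function
$$\theta_L(x)=\operatorname{Arg}z(x)+\operatorname{Arg}\frac{L(x)}{z(x)}$$
is therefore a smooth branch of $\arg L(x)$ on a neighbourhood of $K$ in $\mathbb R^{n+1}$. On $K$,
$$\frac c2\le|L|\le\frac32,\qquad|\theta_L|\le\pi+\frac\pi6<4.\tag{3}$$

**Lemma 1.** *Let $u:\Omega\to S^n$ be weakly harmonic with $u\in K$ a.e., and let $L\in\mathcal L$. Then $\theta_L\circ u\in W^{1,2}_{\rm loc}(\Omega)$, and*
$$\int|L(u)|^2\,\nabla(\theta_L\circ u)\cdot\nabla\psi=0$$
*for every compactly supported $\psi\in W^{1,2}(\Omega)$.*

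This is the classical conservation law for sphere-valued harmonic maps (see [He]), written in polar form.

*Proof.* Write $L=\langle\cdot,b_1\rangle+i\langle\cdot,b_2\rangle$ and $w_j=\langle u,b_j\rangle$. Since $\theta_L$ is smooth near the compact set $K$, the chain rule gives $\theta_L\circ u\in W^{1,2}_{\rm loc}$ and
$$|L(u)|^2\,\nabla(\theta_L\circ u)=w_1\nabla w_2-w_2\nabla w_1 .$$
For $\psi\in C_c^\infty(\Omega)$, the field $\xi=\psi\,(w_1b_2-w_2b_1)$ is orthogonal to $u$. Hence
$$0=\int\nabla u\cdot\nabla\xi=\int\big[\nabla w_2\cdot\nabla(\psi w_1)-\nabla w_1\cdot\nabla(\psi w_2)\big]=\int(w_1\nabla w_2-w_2\nabla w_1)\cdot\nabla\psi .$$
The general case follows by density. ∎

**Lemma 2.** *For any $x,y\in K$ there is $L\in\mathcal L$ such that*
$$|x-y|\le\frac8c\,|\theta_L(x)-\theta_L(y)| .$$

*Proof.* We may assume that $x\ne y$ and that $\alpha=\operatorname{Arg}z(x)$ is at least $\beta=\operatorname{Arg}z(y)$. If $\alpha-\beta\ge\pi/2$, take $L=z$.

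Otherwise we tilt $z$ so as to increase the longitude of $x$ and decrease that of $y$. Put
$$v=\frac{x-y}{|x-y|},\qquad L=z+\frac c2\,ie^{i\alpha}\langle\cdot,v\rangle\in\mathcal L,\qquad t=\frac c4|x-y|\le\frac12 .$$
Since $|x|=|y|$, we have $\langle x,v\rangle=-\langle y,v\rangle=\frac12|x-y|$. Thus
$$\frac{L(x)}{z(x)}=1+\frac{it}{|z(x)|},\qquad\frac{L(y)}{z(y)}=1-\frac{it\,e^{i(\alpha-\beta)}}{|z(y)|}.$$
The first number has argument at least $\arctan t$, because $|z(x)|\le1$. The second has negative imaginary part, because $0\le\alpha-\beta<\pi/2$. Therefore
$$\theta_L(x)-\theta_L(y)\ge\alpha+\arctan t-\beta\ge\frac t2=\frac c8|x-y| .\qquad∎$$

## 3. The scalar oscillation lemma

In this section and the next, $B_r$ means $B_r(p)$.

**Lemma 3.** *Assume (D), (V), (P), $R\le R_0$ and $B_R\Subset M$. Let $\Lambda\ge1$, and let $a$ be measurable with $1\le a\le\Lambda^2$. Suppose that $f\in W^{1,2}_{\rm loc}(B_R)$ is bounded and that $\int a\nabla f\cdot\nabla\psi=0$ for all compactly supported $\psi\in W^{1,2}(B_R)$. Then*
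$$\operatorname{osc}_{B_{R/4}}f\le\big(1-\tfrac12e^{-2k}\big)\operatorname{osc}_{B_R}f,\qquad\text{where } k=8\Lambda\sqrt{N^5P}.$$

*Proof.* Rescaling $g$ and $d$ together does not change $N$ or $P$, so assume $R=4$. We may assume that $f$ is nonconstant, and normalize it to have essential infimum $0$ and essential supremum $2$. Replacing $f$ by $2-f$ if necessary, we have $f\ge1$ on at least half of $B_2$, by volume.

Fix $\varepsilon>0$ and put $h=-\log(f+\varepsilon)$. Then $h\le0$ on at least half of $B_2$. We shall prove that
$$h\le2k\quad\text{a.e. on }B_1.\tag{4}$$
Letting $\varepsilon\to0$ then gives $e^{-2k}\le f\le2$ a.e. on $B_1$, which is the assertion.

**Step 1: the equation.** *For $\ell\in\mathbb R$ and $0<r<r+\delta\le3$,*
$$\int_{B_r\cap\{h>\ell\}}|\nabla h|^2\le\frac{4\Lambda^2}{\delta^2}\,\big|B_{r+\delta}\cap\{h>\ell\}\big| .\tag{5}$$

Let $\eta=\min\{1,(r+\delta-d(p,\cdot))_+/\delta\}$. This function equals $1$ on $B_r$ and vanishes outside $B_{r+\delta}$. It has compact support in $B_4$, and $|\nabla\eta|\le1/\delta$ by (D). Test the equation with $\psi=\eta^2(e^h-e^\ell)_+$. Since $\nabla f=-e^{-h}\nabla h$, we obtain
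$$\int_{\{h>\ell\}}a\eta^2|\nabla h|^2=-2\int_{\{h>\ell\}}a\,(1-e^{\ell-h})\,\eta\,\nabla h\cdot\nabla\eta .$$
Here $0\le1-e^{\ell-h}\le1$. By Cauchy–Schwarz, the left side is at most $4\int_{\{h>\ell\}}a|\nabla\eta|^2$, and (5) follows.

**Step 2: the Poincaré inequality.** *If $h\le\ell$ on at least half of a ball $B=B_s(q)\subset B_3$, then for $t>0$,*
$$t^2\,\big|B\cap\{h>\ell+t\}\big|\le2Ps^2\int_{B\cap\{h>\ell\}}|\nabla h|^2 .\tag{6}$$

Indeed, $w=(h-\ell)_+$ vanishes on at least half of $B$, so
$$\int_B|w-w_B|^2=\frac1{2|B|}\iint_{B\times B}|w(q')-w(q'')|^2\ge\frac{t^2}2\,\big|B\cap\{w>t\}\big| .$$
Now apply (P).

**Step 3: the induction.** For $j\ge0$ put
$$r_j=1+2^{-j},\qquad\ell_j=(2-2^{-j})k,\qquad s_j=4^{-j-1},\qquad E_j=B_{r_j}\cap\{h>\ell_j\}.$$
We claim that
$$|E_j|\le\tfrac12|B_{s_j}(q)|\qquad\text{for every }q\in B_2.\tag{7}$$

For $j=0$, use (6) on $B_2$ with $\ell=0$ and $t=k$, and then (5) with $r=2$ and $\delta=1$. Since $B_3\subset B_8(q)$, five doublings give
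$$k^2|E_0|\le32P\Lambda^2|B_3|\le32P\Lambda^2N^5|B_{1/4}(q)|=\tfrac12k^2|B_{s_0}(q)| .$$

Assume (7) for some $j$. Write $\delta=2^{-j-2}$ and $s=s_j$, so that
$$s=4\delta^2\le\delta,\qquad r_j=r_{j+1}+2\delta,\qquad\ell_{j+1}=\ell_j+2\delta k .$$
Choose a maximal set of points $q_i\in B_{r_{j+1}}$ with mutual distances at least $s$. It is finite by relative compactness. The balls $B_s(q_i)$ cover $B_{r_{j+1}}$ and lie in $B_{r_{j+1}+\delta}$.

No point $q$ lies in more than $N^3$ of these balls. Indeed, if $q\in B_s(q_i)$, then $B_{s/2}(q_i)\subset B_{2s}(q)\subset B_{4s}(q_i)$. So each such $B_{s/2}(q_i)$ fills at least the fraction $N^{-3}$ of $B_{2s}(q)$, and these smaller balls are disjoint.

By (7), $h\le\ell_j$ on at least half of each $B_s(q_i)$. Apply (6) on each of these balls with $\ell=\ell_j$ and $t=2\delta k$. Summing over $i$ and using (5), we get
$$(2\delta k)^2|E_{j+1}|\le2Ps^2N^3\int_{B_{r_{j+1}+\delta}\cap\{h>\ell_j\}}|\nabla h|^2\le\frac{8PN^3\Lambda^2s^2}{\delta^2}\,|E_j| .$$
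Since $s=4\delta^2$, the powers of $\delta$ cancel:
$$|E_{j+1}|\le\frac{32PN^3\Lambda^2}{k^2}\,|E_j|=\frac{|E_j|}{2N^2}.\tag{8}$$
As $|B_{s_j}(q)|\le N^2|B_{s_{j+1}}(q)|$, this proves (7) for $j+1$.

Thus (8) holds for all $j$, and $|E_j|\to0$. Every $E_j$ contains $B_1\cap\{h>2k\}$, so (4) follows. ∎

## 4. Proof of the theorem

Take $\Lambda=3/c$, let $k$ be as in Lemma 3, and define $\sigma\in(0,\frac12)$ by $4^{-\sigma}=1-\frac12e^{-2k}$.

Let $L\in\mathcal L$. By Lemma 1 and (3), Lemma 3 applies to $f=\theta_L\circ u$ with $a=4|L(u)|^2/c^2$, and $\operatorname{osc}_{B_R}f\le8$. Given $0<r\le R$, choose $j\ge0$ with $4^{-j-1}R<r\le4^{-j}R$. Applying Lemma 3 $j$ times gives
$$\operatorname{osc}_{B_r}(\theta_L\circ u)\le8\cdot4^{-j\sigma}\le16\,(r/R)^\sigma .$$

Now let $x,y\in K$ lie in the essential range of $u$ on $B_r$, and choose $L$ by Lemma 2. By continuity of $\theta_L$, the numbers $\theta_L(x)$ and $\theta_L(y)$ lie in the essential range of $\theta_L\circ u$ on $B_r$. Hence
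$$|x-y|\le\frac8c\,|\theta_L(x)-\theta_L(y)|\le\frac{128}c\Big(\frac rR\Big)^\sigma .$$
This is (1).

Applying (1) to small balls about each point of $B_R$ shows that $u$ has a continuous representative. Let $q,q'\in B_{R/2}$. If $d(q,q')<R/2$, apply (1) on $B_{R/2}(q)\subset B_R$ and let $r\downarrow d(q,q')$. This gives (2). If $d(q,q')\ge R/2$, then (2) holds because its left side is at most $2$. ∎

## 5. The Liouville and Bernstein theorems

We now recover the applications in [JXY]. The classical facts quoted in this section serve only to check the hypotheses of the theorem in examples.

Suppose that $g$ is a metric on $\mathbb R^m$ with $\lambda^2|\xi|^2\le g(\xi,\xi)\le\mu^2|\xi|^2$. Then (D), (V), (P) hold for $d(q,q')=\lambda|q-q'|$, with $R_0=\infty$ and with $N,P$ depending only on $m$ and $\mu/\lambda$. Every Riemannian manifold is locally of this form. So on any Riemannian manifold, weakly harmonic maps with values in $K$ satisfy local Hölder bounds that are independent of the map.

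**Corollary 4** ([JXY, Theorems 5.4 and 2.2]). *Let $u:M\to S^n$ be weakly harmonic, with values a.e. in a compact subset of $S^n\setminus H$. Then $u$ is constant in each of the following cases:*

*(a) $M$ satisfies (D), (V), (P) with $R_0=\infty$, and is complete in the sense that all $d$-balls are relatively compact;*

*(b) $M$ is closed and connected.*

The meaning of completeness in (a) is the one needed in [JXY], where $R\to\infty$ in an estimate that requires $B_{3R}\Subset M$. It is ordinary completeness when $d$ is the Riemannian distance.

*Proof.* In case (a), fix $r$ and let $R\to\infty$ in (1). In case (b), take $\psi=\theta_L\circ u$ in Lemma 1. This shows that every $\theta_L\circ u$ is constant, so by Lemma 2 the essential range of $u$ is a single point. ∎

Case (a) includes the metrics on $\mathbb R^m$ just described. It also includes complete connected manifolds with nonnegative Ricci curvature. For these, (V) is the Bishop–Gromov inequality and (P) is Buser's inequality [Bu].

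**Corollary 5** ([JXY, Theorem 6.5]). *Let $M^m\subset\mathbb R^{m+1}$ be a complete, connected, embedded minimal hypersurface with unit normal $\nu$, and let $d$ be the Euclidean distance. Assume (P), and assume that $|B_r(p)|\le Cr^m$ for some $p\in M$ and all $r>0$. If $\nu$ omits a neighbourhood of a closed half-equator, then $M$ is a hyperplane.*

*Proof.* We use the monotonicity formula in its two standard forms. The ratio (volume)$/r^m$ is nondecreasing in $r$, and at least the volume $\omega_m$ of the Euclidean unit ball, for intrinsic balls in a complete minimal submanifold and for extrinsic balls in a proper one.

First, the inclusion of $M$ is proper. Otherwise, by completeness, some bounded subset of $\mathbb R^{m+1}$ would contain infinitely many disjoint intrinsic unit balls of $M$. Each has volume at least $\omega_m$, contradicting the growth assumption. Thus (D) holds and all $d$-balls are relatively compact.

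Next, monotonicity and the inclusion $B_r(q)\subset B_{r+d(p,q)}(p)$ give $\omega_mr^m\le|B_r(q)|\le Cr^m$ for all $q$ and $r$. So (V) holds with $R_0=\infty$.

The Gauss map of a minimal hypersurface is harmonic [RV]. By Corollary 4(a), $\nu$ is constant, and so $M$ is a hyperplane. ∎

Ding [Di] later removed the hypothesis (P) from Corollary 5. We do not reprove that result.

**Corollary 6** ([JXY, Theorem 2.3]). *A closed connected minimal hypersurface $M$ of $S^n$ whose unit normal $\nu:M\to S^n$ omits a closed half-equator is an equator.*

*Proof.* The map $\nu$ is harmonic, by [RV] applied to the cone over $M$. Its image is compact, so it is constant by Corollary 4(b). Hence $M=S^n\cap\nu^\perp$. ∎

## 6. Two remarks

**Weak Poincaré inequalities.** Suppose that the right side of (P) is integrated over $B_{\tau r}(q)\Subset M$, for a fixed $\tau\ge1$. The proof of Lemma 3 changes only in its constants. Normalize $R=4\tau$, replace $B_3$ by $B_{3\tau}$ and $s_j$ by $s_j/\tau$, and integrate over the dilated ball in (6). The balls $B_{\tau s}(q_i)$ still lie in $B_{r_{j+1}+\delta}$, and their overlap is bounded in terms of $N$ and $\tau$. After enlarging $k$ by a factor depending on $N$ and $\tau$, one obtains the oscillation decay from $B_R$ to $B_{R/(4\tau)}$.

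The theorem and its corollaries follow as before, with $\sigma$ depending also on $\tau$. The area-minimizing case [JXY, Theorem 6.6] is the case of Corollary 5 in which the Poincaré inequality is supplied by Bombieri and Giusti [BG].

**Other images.** Section 2 uses only that $z\ne0$ on $K$ and that $\arg z$ has a smooth branch near $K$. The proof therefore also covers compact subsets of any simply connected open subset of $S^n\setminus\{z=0\}$, as considered in [Y]. The constants $128$ and $256$ are then replaced by constants depending on the oscillation of that branch on $K$.
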